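\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{Dictionary Learning without Incoherence or Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a sparse representation for signals in $\R^n$ that can be approximated with $k$ out of $m$ unknown atoms. For every $\gamma>0$, we give a polynomial-time algorithm that finds $m^{1+\gamma}$ atoms and encodes each signal with $km^{\gamma}$ of them. No model is assumed for the dictionary, the coefficients or the noise. The mean squared error exceeds the optimum by at most an inverse polynomial, plus the signal energy that a message of far fewer than $k$ bits can convey. When the coefficients have random signs, we remove this last term for every dictionary and every distribution of supports and magnitudes, at the cost of a constant factor on the noise. When the supports are random and the values are adversarial, we replace it by $O(k/n)$ for tight frames. By comparison, the best earlier guarantee for arbitrary dictionaries uses about $mk^2$ atoms and sparsity $k^2$, which is vacuous for $k\ge\sqrt n$.

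The algorithm rounds a sum-of-squares relaxation. We show that whatever the rounding fails to turn into atoms has a description much shorter than $k$ bits. In this sense entropy can take the place of independence in dictionary learning.
\end{abstract}

\section{Introduction}

Suppose that every signal from some source in $\R^n$ is close to a combination of $k$ vectors from a fixed but unknown list of $m$. Can we efficiently find a list that is about as short, and in which the signals are about as sparse? This is the \emph{dictionary learning} (DL) problem of Olshausen and Field~\cite{OF97}, in the form that matters for compression and denoising. It asks for a good dictionary, and does not presume that the signals were generated from one.

\subsection{Theoretical and Algorithmic Challenges}

Minimizing the representation error exactly is NP-hard~\cite{Til15}. Most of the theory therefore treats \emph{dictionary recovery}: the signals are $y=Ax$, and the task is to identify $A$. Sun, Qu and Wright~\cite{SQW15} solved this problem at linear sparsity, for invertible $A$ and i.i.d.\ Bernoulli--Gaussian $x$. They called for guarantees under broader conditions, and asked whether it is sparsity or independence that makes the problem tractable. Later results allow overcomplete dictionaries and some dependence. They still need a well-behaved dictionary and a restricted coefficient model.

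Much less is known without such hypotheses. The reference result is that of Bhaskara and Tai~\cite{BT19}. For constant accuracy and bounded coefficients, they match the optimal error with $O(mk^2)$ atoms and sparsity $O(k^2)$, and they ask whether their approximation factors can be improved. The loss has a simple cause. Their candidate atoms are the residual signals themselves. A signal has correlation about $1/\sqrt k$ with each of its atoms, but only about $1/k$ with another signal that shares one of them. Once $k\ge\sqrt n$, the resulting code is no sparser than the standard basis.

\subsection{Sparse Representation and Our Results}

Let $y$ be a random vector in $\R^n$ with $\|y\|\le1$, from which we can draw independent samples. Let $m\ge n$ and $1\le k\le m$. Call a pair $(A,x)$ \emph{$k$-admissible} if $A\in\R^{n\times m}$ has columns of norm at most one, and $x$ is a random vector, coupled with $y$ in any way, with
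\[
\E\|x\|_1^2\le k,\qquad \E\|x\|^2\le1 .
\]
All $k$-sparse vectors of norm at most one qualify. Our benchmark is
\[
\cE_k(y)\doteq\inf\big\{\E\|y-Ax\|^2:(A,x)\text{ is $k$-admissible}\big\}.
\]
A bound on the norm of $x$ is also assumed in~\cite{BT19}. Our additive errors are polynomially small, so a small power of $m$ in either normalization can be absorbed by rescaling.

A \emph{message} is a random variable $Z$ generated from $y$ and independent randomness. The energy that $H$ nats can convey is
\[
\Delta_y(H)\doteq\sup\big\{\E\|\E[y\mid Z]-\E y\|^2: I(y;Z)\le H\big\}.
\]
Equivalently, $\Delta_y(H)=D_y(0)-D_y(H)$, where $D_y$ is the distortion--rate function of the source. Finally, a random set $S\subseteq[m]$ is \emph{$\theta$-spread} if $\mathbb P[T\subseteq S]\le\theta^{|T|}$ for all $T\subseteq[m]$.

\begin{theorem}[Informal statement of our results]\label{thm:informal}
For every $\gamma>0$ there is an $\alpha>0$ such that one can compute, in polynomial time, a dictionary of $m^{1+\gamma}$ atoms and a $km^\gamma$-sparse encoder with the following mean squared error.
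\begin{enumerate}
\item For every source, the error is at most $\cE_k(y)+\Delta_y(km^{-\alpha})+m^{-\alpha}$.
\item If $y=Ax+\xi$, where $x$ is $k$-sparse with random signs, the error is $O(\E\|\xi\|^2)+m^{-\alpha}$. The dictionary, the joint law of the supports and magnitudes, and the noise are arbitrary.
\item If $y=Ax+\xi$, where $x$ is $k$-sparse with $\theta$-spread support, the error is $O(\E\|\xi\|^2+\theta\|A\|^2)+m^{-\alpha}$. The nonzero values are arbitrary and may depend on the support.
\end{enumerate}
\end{theorem}

A $k$-term code spends on the order of $k\log m$ bits per signal. The first statement says that DL is tractable whenever a vanishing fraction of this budget conveys almost nothing. For example, suppose that $\E e^{\ip{a}{y-\E y}}\le e^{K\|a\|^2/(2k)}$ for all $a$. Put $c=\E[y\mid Z]-\E y$ and apply~\eqref{eq:dv} to $\frac kK(\ip{c}{y-\E y}-\frac12\|c\|^2)$. This gives $\Delta_y(H)\le2KH/k$, so the extra term is at most $2Km^{-\alpha}$.

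In the second statement the atoms may be nearly parallel or linearly dependent, and groups of atoms may always occur together. In the third, the values may all be positive or may be chosen by an adversary. For i.i.d.\ supports and a tight frame, $\theta\|A\|^2=k/n$.

The results have three limitations. They do not identify $A$, which is impossible in this generality. They are informative for $k\le n^{1-c}$ and $m\le n^{O(1)}$, and so do not cover the linear regime of~\cite{SQW15}. And the degree of the polynomial running time grows very quickly with $1/\gamma$.

\subsection{Main Ingredients and Innovations}

\subsubsection{Atoms or a Diffuse Tensor}
If a residual $u$ can still be improved, then some unit vector $v$ has an unusually large moment $\E\ip vu^q$. We relax $v^{\otimes q}$ to a pseudo-moment tensor, and choose the feasible tensor of least Frobenius norm. If this norm is large, contracting the tensor with samples produces a real atom that is used nearly as often as a true one. If it is small, we call the tensor \emph{diffuse} and keep it as a provisional stand-in for atoms. Repeating this gives
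\[
y=u+w+Bz .
\]
Here $u$ is about as small as the optimal residual, $Bz$ is sparse in real atoms, and $w$ is the gradient at $u$ of a polynomial with a diffuse coefficient tensor.

\subsubsection{A Diffuse Tensor Carries Little Information}
Send $u$ through a Gaussian channel so noisy that far fewer than $k$ nats get through. The receiver can still form an unbiased estimate of $w$, whose error is governed by the derivatives of the polynomial. Diffuseness makes the derivatives of high order negligible. Those of low order can be large. We show that, apart from a few directions that can be transmitted separately, their ranges are covered by further real atoms, which can be learned. Thus $w$ is sparse up to a function of a short message $Z$.

\subsubsection{Conditioning Removes the Message}
The message is only a device of the analysis. Subtracting $\E[\,\cdot\mid Z]$ cancels every function of $Z$, and at most doubles the expected $\ell^1$ norm of the coefficients. Hence $y-\E[y\mid Z]$ is sparse in the learned dictionary. Under random signs, $\E[y\mid Z]$ is in turn much sparser than $y$, and we can recurse.

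\subsection{Prior Arts and Connections}

\paragraph{Dictionary Recovery.}
Spielman, Wang and Wright~\cite{SWW12} recover invertible dictionaries up to sparsity about $\sqrt n$. Arora et al.~\cite{AGMM15} reach a similar level for incoherent overcomplete dictionaries. Sum-of-squares methods~\cite{BKS15,MSS16} go further, under vanishing odd moments, weak pairwise dependence and a bound on $\|A\|$. Novikov and White~\cite{NW22} reach almost linear sparsity for random models. Awasthi and Vijayaraghavan~\cite{AV18} allow mostly adversarial supports, for incoherent dictionaries, independent symmetric values and $k\lesssim\sqrt n$. These works identify $A$, which is a stronger conclusion than ours, under stronger hypotheses.

\paragraph{Learning without a Generative Model.}
The closest work is~\cite{BT19}. Their bound has no term like $\Delta_y$, but loses a power of $k$ in both size and sparsity. Like them, we add one atom at a time by thresholding its correlations with the residual. Hazan and Ma~\cite{HM16} use sum-of-squares to compete with the code length of the best dictionary, but their decoder is a convex program rather than a dictionary.

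\paragraph{Hypercontractive Norms and Rounding.}
Finding one atom is related to approximating $2\to q$ norms~\cite{BBH12,BT19}, for which Hopkins and Tiegel~\cite{HT26} obtain the factor $n^{1/4-1/(2q)}$. We do not approximate these norms. Instead we bound the information in the part that we fail to round. Contracting tensors with samples appears in~\cite{AGMM15,AV18,HT26}. Choosing a pseudo-distribution of least norm appears in~\cite{HL18,KKK19}. Our products of random contractions are a soft form of the subspace intersections in~\cite{NW22}.

\paragraph{Entropy and Low Complexity.}
The link between sparse approximation and rate--distortion theory is surveyed in~\cite{DVDD98}. Our compression argument is close in spirit to the low-complexity gradients of Chatterjee and Dembo~\cite{CD16} and Eldan~\cite{Eld18}. Gaussian comparisons for pseudo-moments appear in~\cite{DHPT25}. The log-determinant potential is borrowed from online learning~\cite{APS11}, and spread measures from the study of thresholds~\cite{FKNP21}.

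\subsection{Notations and Organization}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_*$ for the nuclear norm, and $(\cdot)^*$ for the transpose. For $W\succeq0$, put $\|T\|_W^2=\tr(T^*WT)$. The contraction of a symmetric tensor $\Psi$ with $i$ copies of $u$ is $\Psi[u^i]$. A tensor of order $j+1$ is viewed as an $n\times n^j$ matrix unless stated otherwise. A learned dictionary is a list of unit vectors, identified with a matrix.

The letter $C$ denotes constants that depend only on $\gamma$. We assume throughout that $m\ge m_0(\gamma)$, and ``polynomial'' means $m^{C}$. We work in the real-number model, counting eigendecompositions and convex programs of polynomial size as polynomial-time primitives. Every iteration of our algorithms draws $p=m^{C}$ fresh samples, and $\hE$ denotes the average over them.

Section~\ref{sec:peel} splits the signal, and Section~\ref{sec:comp} compresses the diffuse part. Section~\ref{sec:main} assembles the pipeline and proves the main theorems. After a discussion in Section~\ref{sec:disc}, the technical proofs occupy Sections~\ref{sec:pfpeel} and~\ref{sec:pfcomp}. Standard tools are listed in Appendix~\ref{app}.

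\section{Finding Atoms via a Tensor Relaxation}\label{sec:peel}

Fix $\gamma\in(0,1)$, and set
\begin{gather*}
d=\lceil11/\gamma\rceil,\qquad q=4d\cdot d!,\qquad L=m^{1/(8qd)},\qquad
\tau=\frac1{L\sqrt k},\qquad \sigma=\frac L{\sqrt k},\qquad\delta=\frac km,\\
M=\frac{2q}{\delta\tau^q},\qquad\Lambda=\sigma M^{1/q},\qquad
\eta=\frac1{\Lambda m^{1/d}},\qquad\lambda=\frac{\eta\tau}2 .
\end{gather*}
Here $\tau$ is the correlation of a useful atom with the residual, $\delta$ is its frequency, and $\lambda$ is the correlation that our rounding achieves. Since $q\ge8d^2$, for large $m$ we have
\begin{equation}\label{eq:par}
\Lambda^q=2qL^{2q}/\delta,\qquad1\le\Lambda\le m^{1/d^2},\qquad1/\lambda\le\sqrt k\,m^{2/d}.
\end{equation}
Let $\mathcal S_q$ be the cone of symmetric tensors of order $q$ whose $n^{q/2}\times n^{q/2}$ flattening is positive semidefinite. Traces of such tensors refer to this flattening. For a unit vector $v$, the tensor $v^{\otimes q}$ lies in $\mathcal S_q$ and has trace one.

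To allow recursion, we let the algorithm start from a dictionary $B_0$ with at most $m^2$ atoms, a radius $R_0\ge0$, and an accuracy $\eps\in[1/L,1]$. The benchmark becomes
\[
\cE(k;B_0,R_0)\doteq\inf\big\{\E\|y-Ax-B_0z_0\|^2:(A,x)\text{ is $k$-admissible},\ \E\|z_0\|_1\le R_0\big\}.
\]

\subsection{The Peeling Algorithm}

The algorithm maintains a dictionary $B$ and a tensor $\Psi\in\mathcal S_q$, initially $B_0$ and $0$. Atoms of $B_0$ have price $\lambda_b=\eps/R_0$, and new atoms have price $\lambda_b=\lambda$. The \emph{residual} $u=u(y)$ is the solution of
\begin{equation}\label{eq:res}
\min_u\ \tfrac12\|y-u\|^2+\tfrac1q\Psi[u^q]\quad\text{subject to}\quad|\ip bu|\le\lambda_b\ \text{ for all }b\in B .
\end{equation}
This problem is convex by Lemma~\ref{lem:mom} below. Each iteration draws $p$ residuals and does the following.
\begin{enumerate}
\item Let $\Psi'$ minimize $\|\Psi'\|_F$ subject to $\Psi'\in\mathcal S_q$, $\tr\Psi'=1$ and $\hE\,\Psi'[u^q]\ge\delta\tau^q$. If this is infeasible, stop.
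\item If $\|\Psi'\|_F\le\eta^q$, replace $\Psi$ by $\Psi+\Psi'/M$ and start the next iteration.
\item Otherwise, form every contraction $\Phi$ of $\Psi'$ with a tuple of between $0$ and $q-1$ sampled residuals. For each, take an orthonormal eigenbasis of $\Phi\Phi^*$. If one of these vectors $b$ satisfies $\hE(\ip bu^2-4\lambda^2)_+>\delta\lambda^2$, append it to $B$ and start the next iteration. If none does, stop.
\end{enumerate}

\subsection{Main Splitting Result}

\begin{proposition}\label{prop:peel}
With probability at least $1-m^{-2}/2$, the peeling algorithm stops in polynomial time, having added at most $8m^{1+4/d}$ atoms, and the following hold.
\begin{enumerate}
\item[(i)] $\tr\Psi\le M$ and $\|\Psi\|_F\le\eta^qM$.
\item[(ii)] $y=u+\Psi[u^{q-1}]+Bz_1$, where $\|u\|\le1$, $\Psi[u^q]\le1$ and $\|z_1\|_1\le R_0/\eps+1/\lambda$.
\item[(iii)] $\E\|u\|^2\le\cE(k;B_0,R_0)+8\eps$.
\end{enumerate}
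\end{proposition}

\subsection{Useful Technical Lemmas}

The first lemma says that tensors in $\mathcal S_q$ obey the same H\"older inequalities as true moment tensors.

\begin{lemma}\label{lem:mom}
Let $\Psi\in\mathcal S_q$ and $u,a\in\R^n$.
\begin{enumerate}
\item[(a)] The map $u\mapsto\Psi[u^q]$ is convex, and $0\le\Psi[u^q]\le\|u\|^q\tr\Psi$. For $g\sim\mathcal N(0,I)$ we have $\E\Psi[g^q]=(q-1)!!\tr\Psi$. Moreover,
$\ip a{\Psi[u^{q-1}]}\le\Psi[a^q]^{1/q}\,\Psi[u^q]^{1-1/q}$.
\item[(b)] $\|\Psi[u^{q-i}]\|_F\le\Psi[u^q]^{1-i/q}\|\Psi\|_F^{i/q}$ for $1\le i\le q$.
\item[(c)] Suppose that $r=q/(2j+2)$ is an integer, $Q\in\R^{n\times n^j}$ and $QQ^*\preceq\Gamma$. Then
\[
\ip Q{\Psi[u^{q-1-j}]}\le\Psi[u^q]^{1-1/(2r)}\big(\tr[\Psi\,(\Gamma^{\otimes r}\otimes I)]\big)^{1/(2r)} .
\]
\end{enumerate}
\end{lemma}

The second says that the algorithm cannot stop while a useful atom remains.

\begin{lemma}\label{lem:round}
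If the peeling algorithm stops, then its last sample satisfies $\hE(|\ip au|-\tau)_+^2<\delta\tau^2$ for all $a$ with $\|a\|\le1$.
\end{lemma}

The proposition and both lemmas are proved in Section~\ref{sec:pfpeel}.

\section{Compressing the Diffuse Part}\label{sec:comp}

Fix $\Psi$ and $u=u(y)$ as in Proposition~\ref{prop:peel}. Define the scaled derivatives
\[
T_j\doteq\sigma^j\,\Psi[u^{q-1-j}]\in\R^{n\times n^j},\qquad0\le j\le q-1 .
\]
The vector to be compressed is $w\doteq T_0$. For $0\le j<d$, let $Y_j=u+\sigma g_j$, with independent standard Gaussian vectors $g_j$. Put
\[
\wh T_j\doteq\sigma^j\,\E_{g'}\Psi\big[(Y_j+\mathrm i\sigma g')^{q-1-j}\big],\qquad g'\sim\mathcal N(0,I).
\]
This is an explicit real polynomial in $Y_j$, and an unbiased estimate of $T_j$.

\subsection{The Covering Algorithm}

There are $d-1$ stages, $j=d-1,\dots,1$. Stage $j$ has a list $B_j'$ of atoms and the parameters
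\[
r_j=\frac q{2j+2},\qquad t_j=8qd\,r_j,\qquad\kappa=\frac1{2L(\Lambda L)^q},\qquad\omega_j=(\kappa/4)^{2/r_j}.
\]
Each $r_j$ is an even integer and is at least $q/(2d)$. By~\eqref{eq:par},
\begin{equation}\label{eq:par2}
1/\kappa\le(m/k)\,m^{1/d},\qquad1/\omega_j\le m^{4/r_j}\le m^{1/d}.
\end{equation}

\paragraph{Scanning one signal.}
We build matrices $0=K_d\preceq K_{d-1}\preceq\dots\preceq K_1$. Stage $j$ starts with $K=K_{j+1}$ and $S_j=\sigma^{-2}\wh T_j\wh T_j^*$. It runs through $B_j'$ in order, keeping track of
\begin{equation}\label{eq:Gamma}
\Gamma=(I+K)^{-1}-(I+K+S_j)^{-1},\qquad0\preceq\Gamma\preceq I .
\end{equation}
If the current atom $b$ has $b^*\Gamma b\ge\omega_j$, we \emph{use} it, which means replacing $K$ by $K+bb^*$. After the last atom we set $K_j=K+S_j$. Write $W_j=(I+K_j)^{-1}$. Note that $K_j$ is a function of $Y_j,\dots,Y_{d-1}$.

\paragraph{Learning the lists.}
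The lists are learned in the order $j=d-1,\dots,1$, each starting empty. Let $\Gamma$ be the random matrix~\eqref{eq:Gamma} at the end of the current list $B_j'$. Draw $p$ independent copies of $\Gamma$. For every product $\Pi$ of fewer than $t_j$ of them, with repetitions allowed and including $\Pi=I$, take an orthonormal eigenbasis of $\Pi\Pi^*$. If one of these vectors $b$ satisfies $\hE(b^*\Gamma b)^{r_j/2}>\kappa$, append it to $B_j'$ and repeat. Otherwise $B_j'$ is complete. The output $B'$ is the union of the lists.

\subsection{Main Compression Result}

\begin{proposition}\label{prop:comp}
With probability at least $1-m^{-2}/2$, the covering algorithm stops in polynomial time with at most $8dm^{1+2/d}$ atoms, and there exist a message $Z$, a function $c(Z)$ and a random vector $z_2$ with
\[
I(y;Z)\le k/L,\qquad\E\|z_2\|_1\le\sqrt k\,m^{2/d},\qquad\E\|w-c(Z)-B'z_2\|^2\le C/L^2 .
\]
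\end{proposition}

\subsection{Useful Technical Lemmas and Proof Ideas}

The noise in $\wh T_j$ involves only derivatives of order higher than $j$. This is why the stages run downwards.

\begin{lemma}\label{lem:noise}
If $W\succeq0$ is bounded and $(y,W)$ is independent of $g_j$, then
$\E\|\wh T_j-T_j\|_W^2\le C\sum_{i>j}\E\|T_i\|_W^2$.
\end{lemma}

We measure what remains uncovered after stage $j$ by
\[
\nu_j\doteq\sum_{i=j}^{q-1}\E\|T_i\|_{W_j}^2 .
\]
Diffuseness starts the induction. For $i\ge d$, Lemma~\ref{lem:mom}(b) and Proposition~\ref{prop:peel} give
\[
\|T_i\|_F\le\sigma^i(\eta^qM)^{(i+1)/q}=\sigma^{-1}(\eta\Lambda)^{i+1}\le\frac{\sqrt k}{Lm}.
\]
Therefore
\begin{equation}\label{eq:base}
\nu_d\le1/L^2 .
\end{equation}
The next two lemmas provide the inductive step.

\begin{lemma}\label{lem:prod}
When $B_j'$ is declared complete, the last sample satisfies $\|\hE\,\Gamma^{\otimes r_j}\|\le L\kappa$.
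\end{lemma}

\begin{lemma}\label{lem:stage}
Suppose that $1\le j<d$ and $\nu_{j+1}\le C/L^2$. With probability at least $1-m^{-3}$, stage $j$ learns at most $8m^{1+2/d}$ atoms, a signal uses at most $2km^{2/d}$ of them on average, and
\[
\E\|\wh T_j\|_{W_j}^2\le C'/L^2,\qquad\nu_j\le C'/L^2 ,
\]
where $C'$ depends only on $C$ and $\gamma$.
\end{lemma}

The proposition and the three lemmas are proved in Section~\ref{sec:pfcomp}.

\section{Complete Algorithm Pipeline and Main Results}\label{sec:main}

One \emph{round} with input $(k,B_0,R_0,\eps)$ runs the peeling algorithm and then the covering algorithm, and returns all the atoms.

\begin{proposition}[One round]\label{prop:round}
With probability at least $1-m^{-2}$, a round returns in polynomial time a dictionary $B\supseteq B_0$ with at most $m^{1+5/d}$ new atoms, for which the following holds. There are a message $Z$ with $I(y;Z)\le k/L$ and a random vector $z$ with $\E[z\mid Z]=0$ such that
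\begin{gather*}
\E\|z\|_1\le R\doteq2R_0/\eps+\sqrt k\,m^{3/d},\\
\E\|y-\E[y\mid Z]-Bz\|^2\le\cE(k;B_0,R_0)+C\eps .
\end{gather*}
Consequently, for every square-integrable function $f(Z)$,
\begin{equation}\label{eq:pyth}
\E\|y-f(Z)-Bz\|^2\le\cE(k;B_0,R_0)+\E\|\E[y\mid Z]-f(Z)\|^2+C\eps .
\end{equation}
\end{proposition}

\begin{proof}
Propositions~\ref{prop:peel} and~\ref{prop:comp} bound the number of atoms and give $y=u+c(Z)+Bz'+e$. Here $\E\|z'\|_1\le R_0/\eps+2\sqrt k\,m^{2/d}$ and $\E\|e\|^2\le C/L^2$. Put $z=z'-\E[z'\mid Z]$, so that $\E\|z\|_1\le R$. Then
\[
y-\E[y\mid Z]-Bz=(u+e)-\E[u+e\mid Z].
\]
The right side has second moment at most $\E\|u+e\|^2\le\E\|u\|^2+C/L$. Now apply Proposition~\ref{prop:peel}(iii). The left side is orthogonal to every function of $Z$, which gives~\eqref{eq:pyth}.
\end{proof}

A bound on the expected $\ell^1$ norm yields an efficient sparse encoder.

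\begin{lemma}[Encoding]\label{lem:enc}
Suppose that $\E\|z\|_1\le R$. From $B$, $R$, $\eps$ and $y$ one can compute a vector $\wh z(y)$ with at most $s=\lceil16R^2/\eps^3\rceil$ nonzeros, in time polynomial in $n$, $|B|$ and $s$, such that $\E\|y-B\wh z(y)\|^2\le\E\|y-Bz\|^2+2\eps$.
\end{lemma}

\begin{proof}
The event $\|z\|_1>R/\eps$ has probability at most $\eps$. Replacing $z$ by $0$ on this event costs at most $\eps$, because $\|y\|\le1$. Now run $s$ Frank--Wolfe steps over the $\ell^1$ ball of radius $R/\eps$ and apply (A5).
\end{proof}

In both theorems below, $\alpha=1/(32qd^2)$.

\subsection{Learning from an Arbitrary Source}

\begin{theorem}[Main theorem -- arbitrary sources]\label{thm:main}
For every $\gamma\in(0,1)$ there is a polynomial-time algorithm with the following property. Let $m\ge\max\{n,m_0(\gamma)\}$ and $1\le k\le m$, and let $y$ be any random vector in $\R^n$ with $\|y\|\le1$. From polynomially many samples, the algorithm computes a dictionary $B$ with at most $m^{1+\gamma}$ atoms and a polynomial-time encoder $\wh z$ with $\|\wh z(y)\|_0\le km^\gamma$. With probability at least $1-1/m$,
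\[
\E\|y-B\wh z(y)\|^2\le\cE_k(y)+\Delta_y(km^{-\alpha})+m^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Run one round with $B_0$ empty, $R_0=0$ and $\eps=1/L$. Compute an empirical mean $\wh\mu$ with $\|\wh\mu-\E y\|^2\le1/L$, and append its direction to $B$ if $\wh\mu\ne0$. Apply~\eqref{eq:pyth} with $f(Z)=\wh\mu$. This gives a representation with expected $\ell^1$ norm at most $\sqrt k\,m^{3/d}+1$ and error at most $\cE_k(y)+\Delta_y(k/L)+C/L$.

Lemma~\ref{lem:enc} turns it into an encoder with at most $km^{7/d}$ nonzeros. The theorem follows because $d\ge11/\gamma$ and $C/L\le m^{-\alpha}$.
\end{proof}

\subsection{Learning with Random Signs or Adversarial Values}

\begin{theorem}[Main theorem -- sparse models]\label{thm:models}
For every $\gamma\in(0,1)$ there is a polynomial-time algorithm with the following property. Let $m$ and $k$ be as above, and let $y=Ax+\xi$ with $\|y\|\le1$. Here $A\in\R^{n\times m}$ has columns of norm at most one, $\|x\|\le1$, $\E\|x\|_0\le k$, and $\xi$ may depend on $x$ in any way. The algorithm computes a dictionary $B$ with at most $m^{1+\gamma}$ atoms and a polynomial-time $km^\gamma$-sparse encoder $\wh z$. With probability at least $1-1/m$, the following hold.
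\begin{enumerate}
\item[(a)] If the law of $x$ is invariant under sign changes of its coordinates, then
\[
\E\|y-B\wh z(y)\|^2\le C\,\E\|\xi\|^2+m^{-\alpha}.
\]
\item[(b)] If $\supp x$ is $\theta$-spread, then
\[
\E\|y-B\wh z(y)\|^2\le C\big(\E\|\xi\|^2+\theta\|A\|^2\big)+m^{-\alpha}.
\]
\end{enumerate}
\end{theorem}

In both models, a short message can only reveal a few coefficients.

\begin{lemma}\label{lem:few}
Let $Z$ be a message with $I(y;Z)\le H$. There is a function $x'$ of $Z$ with $\E\|x'\|_1^2\le2H$ and $\E\|x'\|^2\le1$ such that $\E[x\mid Z]=x'$ in case (a), and $\E\|\E[x\mid Z]-x'\|^2\le4\theta$ in case (b).
\end{lemma}

\begin{proof}
(a) Write $x_i=\chi_ih_i$, where $h_i=|x_i|$ and the signs $\chi_i$ are uniform, mutually independent and independent of $h$. Put $s_i=\E[\chi_i\mid Z,h]$. Pinsker's inequality, the independence of the signs and data processing give
\[
\tfrac12\E\|s\|^2\le\sum_iI(\chi_i;Z\mid h)\le I(\chi;Z\mid h)\le H .
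\]
The vector $x'=\E[x\mid Z]$ has entries $\E[h_is_i\mid Z]$. By Jensen and Cauchy--Schwarz, $\E\|x'\|_1^2\le\E[\|h\|^2\|s\|^2]\le2H$. Also $\|x'\|\le1$.

(b) Let $S=\supp x$ and $T=\{i:\mathbb P[i\in S\mid Z]>4\theta\}$. For every fixed set $U$,
\[
\E e^{|S\cap U|}=\sum_{U'\subseteq U}(e-1)^{|U'|}\,\mathbb P[U'\subseteq S]\le e^{2\theta|U|}.
\]
So~\eqref{eq:dv} gives $\E|S\cap T|-2\theta\,\E|T|\le H$. By the definition of $T$, we have $\E|S\cap T|\ge4\theta\,\E|T|$. Hence $\E|S\cap T|\le2H$.

Let $x'$ be the restriction of $\E[x\mid Z]$ to $T$. Then $\|x'\|\le1$ and $\E\|x'\|_1^2\le\E[\,|S\cap T|\,\|x\|^2]\le2H$. For $i\notin T$, Cauchy--Schwarz gives $\E[x_i\mid Z]^2\le4\theta\,\E[x_i^2\mid Z]$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Put $J=16qd$, $\eps=m^{-1/(Jd)}=m^{-2\alpha}$ and $k_\ell=\max\{1,k(2/L)^\ell\}$. Then $\eps\ge1/L$ and $k_J=1$. Start with $B_0$ empty and $R_0=0$. For $\ell=0,\dots,J$, run a round on $(k_\ell,B_\ell,R_\ell,\eps)$, with the parameters of Section~\ref{sec:peel} computed from $k_\ell$. Call the resulting dictionary and radius $B_{\ell+1}$ and $R_{\ell+1}$.

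Write $E_\ell=\cE(k_\ell;B_\ell,R_\ell)$. Let $\beta=2\E\|\xi\|^2$ in case (a), and $\beta=2\E\|\xi\|^2+8\theta\|A\|^2$ in case (b). Since $(A,x)$ is $k$-admissible, $E_0\le\beta$.

Apply Lemma~\ref{lem:few} to the message of round $\ell$. The pair $(A,x')$ is $k_{\ell+1}$-admissible, and $\E\|\E[y\mid Z]-Ax'\|^2\le\beta$. Thus~\eqref{eq:pyth} with $f(Z)=Ax'$ gives
\[
E_{\ell+1}\le E_\ell+\beta+C\eps .
\]
In the last round, $\E\|Ax'\|^2\le\E\|x'\|_1^2\le2/L$, so we take $f(Z)=0$ instead. We obtain a vector $z$ with $\E\|z\|_1\le R_{J+1}$ and $\E\|y-B_{J+1}z\|^2\le C(\beta+\eps)$.

The dictionary has at most $(J+1)m^{1+5/d}\le m^{1+\gamma}$ atoms, and
\[
R_{J+1}\le(J+1)(2/\eps)^J\sqrt k\,m^{3/d}\le\sqrt k\,m^{5/d}.
\]
Lemma~\ref{lem:enc} gives an encoder with at most $km^{11/d}\le km^\gamma$ nonzeros. Finally, $C\eps\le m^{-\alpha}$.
\end{proof}

\section{Discussion}\label{sec:disc}

For the task of finding a sparse representation, our results give an answer to the question of sparsity versus independence raised in~\cite{SQW15}. Sparsity suffices if the signals also have enough entropy. Random signs and spread supports are two quite different ways to supply it.

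We do not know whether the term $\Delta_y$ can be removed for every source while keeping $m^{1+\gamma}$ atoms. It makes Theorem~\ref{thm:main} vacuous for a source supported on polynomially many points, once $k$ is a power of $m$ larger than $m^\alpha$. The theorem thus concerns a population that can be sampled, rather than a fixed small data set.

It would be valuable to replace the factor $m^\gamma$ by a function of $m/k$ alone, which would reach linear sparsity. It would also be valuable to replace the semidefinite program and the enumerations by a local search method of the kind analyzed in~\cite{SQW15}.

\section{Proofs of Technical Results for Section~\ref{sec:peel}}\label{sec:pfpeel}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Define a linear functional $\pE$ on forms of degree $q$ in a variable $v\in\R^n$ by $\pE\ip F{v^{\otimes q}}=\ip F\Psi$. It is well defined because $\Psi$ is symmetric. It is nonnegative on squares because the flattening of $\Psi$ is positive semidefinite. Also $\pE\|v\|^q=\tr\Psi$.

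Let $\mathcal L$ be any linear functional on binary forms of even degree $N$ that is nonnegative on squares. For $s>0$ and $0<i<N$, the form
\[
\tfrac iNs^{N-i}X^N+\big(1-\tfrac iN\big)s^{-i}Y^N-X^iY^{N-i}
\]
is nonnegative by the AM--GM inequality. A nonnegative binary form is a sum of squares. Applying $\mathcal L$ and optimizing over $s$ gives
\begin{equation}\label{eq:holder}
\mathcal L[X^iY^{N-i}]\le\mathcal L[X^N]^{i/N}\,\mathcal L[Y^N]^{1-i/N}.
\end{equation}

(a) The second derivative of $\Psi[u^q]=\pE\ip vu^q$ in a direction $a$ is $q(q-1)\pE[\ip vu^{q-2}\ip va^2]\ge0$. The bounds on $\Psi[u^q]$ follow by evaluating the flattening at $u^{\otimes q/2}$. The Gaussian identity follows from $\E\ip vg^q=(q-1)!!\|v\|^q$. The last inequality is~\eqref{eq:holder} with $X=\ip va$ and $Y=\ip vu$.

(b) The case $i=q$ is trivial. For the others, use the product of two copies of $\pE$, in variables $v$ and $v'$. It is nonnegative on squares of forms of bidegree $(q/2,q/2)$, since a Kronecker product of positive semidefinite matrices is positive semidefinite. Take $X=\ip v{v'}$ and $Y=\ip vu\ip{v'}u$. The product functional maps $X^iY^{q-i}$ to $\|\Psi[u^{q-i}]\|_F^2$, so~\eqref{eq:holder} gives the claim.

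(c) Apply~\eqref{eq:holder} with $N=2r$, $i=1$, $X=v^*Qv^{\otimes j}$ and $Y=\ip vu^{j+1}$. It remains to bound $\pE X^{2r}$. Put $G=(v^*\Gamma v)\|v\|^{2j}$. By Lagrange's identity and $QQ^*\preceq\Gamma$, the form $G-X^2$ is a sum of squares. Hence so is $G^r-X^{2r}=(G-X^2)\sum_{l<r}G^lX^{2(r-1-l)}$. Therefore $\pE X^{2r}\le\pE G^r=\tr[\Psi(\Gamma^{\otimes r}\otimes I)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Suppose that $\varphi\doteq(|\ip au|-\tau)_+$ satisfies $\hE\varphi^2\ge\delta\tau^2$. Put $\mu=\hE[\varphi\sign(\ip au)\,u]$. Then
\begin{equation}\label{eq:mu}
\|\mu\|\ge\ip a\mu=\tau\hE\varphi+\hE\varphi^2>0 .
\end{equation}

\emph{The direction of $\mu$ is feasible.} Let $v=\mu/\|\mu\|$. We have
\[
\|\mu\|\le\hE[\varphi|\ip vu|]\le\tau\hE\varphi+(\hE\varphi^2)^{1/2}\big(\hE(|\ip vu|-\tau)_+^2\big)^{1/2}.
\]
Comparing with~\eqref{eq:mu} gives $\hE(|\ip vu|-\tau)_+^2\ge\delta\tau^2$. Since $t^q\ge\tau^{q-2}(|t|-\tau)_+^2$, the tensor $v^{\otimes q}$ is feasible in step 1. So the algorithm stopped in step 3, with $\|\Psi'\|_F>\eta^q$. As $\Psi'$ is the point of least norm in a convex set that contains $v^{\otimes q}$,
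\begin{equation}\label{eq:minnorm}
\Psi'[v^q]\ge\|\Psi'\|_F^2 .
\end{equation}

\emph{Each contraction shrinks the tensor.} Let $\Phi\ne0$ be a contraction examined in step 3, and put $t(u)=\|\Phi^*u\|/\|\Phi\|_F$. Then $t(u)^2$ is a convex combination of the numbers $\ip bu^2$, where $b$ ranges over the eigenbasis of $\Phi\Phi^*$. No candidate passed the test, so convexity gives
\[
\hE(t-2\lambda)_+^2\le\hE(t^2-4\lambda^2)_+\le\delta\lambda^2\le(\lambda/\tau)^2\,\hE\varphi^2 .
\]
By Cauchy--Schwarz and~\eqref{eq:mu},
\[
\hE[\varphi t]\le2\lambda\hE\varphi+(\lambda/\tau)\hE\varphi^2\le\eta\|\mu\| .
\]
That is, $\hE[\varphi\|\Phi^*u\|]\le\eta\|\mu\|\,\|\Phi\|_F$. This also holds when $\Phi=0$.

Expand $\Psi'[\mu^q]$ as an average over $q$ independent draws from the sample, and apply the last inequality to one draw at a time. The result is $\Psi'[\mu^q]\le(\eta\|\mu\|)^q\|\Psi'\|_F$. Together with~\eqref{eq:minnorm} this gives $\|\Psi'\|_F\le\eta^q$, a contradiction.
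\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
\emph{The decomposition.} The optimality conditions for~\eqref{eq:res} are $y=u+\Psi[u^{q-1}]+Bz_1$ and $\ip u{Bz_1}=\sum_b\lambda_b|(z_1)_b|$. Taking the inner product with $u$ gives
\begin{equation}\label{eq:kkt}
\ip yu=\|u\|^2+\Psi[u^q]+\sum_b\lambda_b|(z_1)_b| .
\end{equation}
All terms on the right are nonnegative. Hence $\|u\|\le1$, and each term is at most one. This proves (ii), at every iteration.

\emph{Sampling.} By (A1), in each iteration the following hold with probability at least $1-3e^{-m}$, uniformly over $\|a\|\le1$:
\begin{gather*}
|(\hE-\E)(|\ip au|-\tau)_+^2|\le\delta\tau^2,\qquad|(\hE-\E)(\ip au^2-4\lambda^2)_+|\le\delta\lambda^2/2,\\
\|(\hE-\E)u^{\otimes q}\|_F\le\delta\tau^q/2 .
\end{gather*}
We show next that on these events there are polynomially many iterations. A union bound then gives the stated probability.

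\emph{Progress.} Let $F_y$ be the objective in~\eqref{eq:res}, and put $\mathcal F=\E F_y(u)$. Since $0$ is feasible, $0\le\mathcal F\le1/2$. By strong convexity, every feasible $u'$ satisfies $F_y(u')\ge F_y(u)+\frac12\|u'-u\|^2$.

In step 2, put $P(u)=\Psi'[u^q]/q$. As $\|\Psi'\|_F\le\tr\Psi'=1$, we have $\E P(u)\ge\delta\tau^q/(2q)=1/M$. By Lemma~\ref{lem:mom}(a), $P$ is convex and $\|\nabla P(u)\|\le1$. So for feasible $u'$,
\[
F_y(u')+\frac{P(u')}M\ge F_y(u)+\frac12\|u'-u\|^2+\frac{P(u)-\|u'-u\|}M\ge F_y(u)+\frac{P(u)}M-\frac1{2M^2}.
\]
Thus $\mathcal F$ increases by at least $1/(2M^2)$, and step 2 occurs at most $M^2$ times. Each occurrence adds $1/M$ to $\tr\Psi$ and at most $\eta^q/M$ to $\|\Psi\|_F$. This proves (i).

If step 3 adds $b$, the new residual $u'$ has $|\ip b{u'}|\le\lambda$. So $\mathcal F$ increases by at least
\[
\tfrac12\E(|\ip bu|-\lambda)_+^2\ge\tfrac18\E(\ip bu^2-4\lambda^2)_+\ge\delta\lambda^2/16 .
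\]
Hence at most $8/(\delta\lambda^2)\le8m^{1+4/d}$ atoms are added.

\emph{The final residual.} By Lemma~\ref{lem:round}, $\E(|\ip au|-\tau)_+^2\le2\delta\tau^2=2/(mL^2)$ for all $\|a\|\le1$. Let $(A,x)$ be $k$-admissible, with columns $a_i$. Then
\[
\E\ip u{Ax}\le\tau\E\|x\|_1+\sum_i\E\big[|x_i|(|\ip{a_i}u|-\tau)_+\big]\le\frac{1+\sqrt2}L\le3\eps .
\]
If $\E\|z_0\|_1\le R_0$, the constraints in~\eqref{eq:res} give $\E\ip u{B_0z_0}\le\eps$. By~\eqref{eq:kkt},
\[
\E\|u\|^2\le\E\ip uy\le\tfrac12\E\|u\|^2+\tfrac12\E\|y-Ax-B_0z_0\|^2+4\eps .
\]
This proves (iii).
\end{proof}

\section{Proofs of Technical Results for Section~\ref{sec:comp}}\label{sec:pfcomp}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\mathrm H_l(g)=\E_{g'}(g+\mathrm ig')^{\otimes l}$ be the Hermite tensors. The binomial theorem gives
\[
\wh T_j-T_j=\sum_{l=1}^{q-1-j}\binom{q-1-j}lT_{j+l}[\mathrm H_l(g_j)],
\]
where the last $l$ indices of $T_{j+l}$ are contracted. Condition on $(y,W)$ and apply (A2) entrywise to $W^{1/2}(\wh T_j-T_j)$. The conditional second moment is $\sum_l\binom{q-1-j}l^2\,l!\,\|T_{j+l}\|_W^2$.
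\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
Write $r=r_j$ and $t=t_j$, and let $\Pi$ be one of the examined products. Since $\Gamma^2\preceq\Gamma$, we have $\|\Gamma\Pi\|_F^2\le\tr(\Gamma\Pi\Pi^*)$. The right side is $\|\Pi\|_F^2$ times a convex combination of the numbers $b^*\Gamma b$, where $b$ ranges over the eigenbasis of $\Pi\Pi^*$. No candidate passed the test and $r\ge2$, so Jensen's inequality gives
\[
\hE\|\Gamma\Pi\|_F^r\le\kappa\|\Pi\|_F^r .
\]
Let $\Gamma_1,\dots,\Gamma_t$ be independent draws from the sample. Starting from $\|I\|_F=\sqrt n$, we get $\hE\|\Gamma_t\cdots\Gamma_1\|_F^r\le\kappa^tn^{r/2}$. The matrix $\hE\Gamma^{\otimes r}$ is positive semidefinite, so
\[
\|\hE\Gamma^{\otimes r}\|^t\le\tr\big[(\hE\Gamma^{\otimes r})^t\big]=\hE\big(\tr\Gamma_t\cdots\Gamma_1\big)^r\le n^r\kappa^t .
\]
Finally, $n^{r/t}\le L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
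Write $r=r_j$ and $\omega=\omega_j$. By (A1), we may assume that in each iteration $\hE(b^*\Gamma b)^{r/2}$ is within $\kappa/2$ of its mean for all unit vectors $b$, and that $\|(\hE-\E)\Gamma^{\otimes r}\|\le L\kappa$. As before, a union bound applies once the number of iterations is bounded. The matrix $W_{j+1}$ does not involve $g_j$, so Lemma~\ref{lem:noise} gives
\begin{equation}\label{eq:stagenoise}
\E\|\wh T_j-T_j\|_{W_{j+1}}^2\le C\nu_{j+1}.
\end{equation}

\emph{The potential.} During the scan, let
\[
\mathcal D=\log\det(I+K+S_j)-\log\det(I+K)\ge0 .
\]
For matrices $X$ and $Y$ of equal size, $(X+Y)(X+Y)^*\preceq2XX^*+2YY^*$. Using the concavity of $\log\det$ and $\log(1+s^2)\le s$ for $s\ge0$, we obtain
\[
\log\det\big(I+(X+Y)(X+Y)^*\big)\le\sqrt2\,\|X\|_*+2\|Y\|_F^2 .
\]
Lemma~\ref{lem:mom}(c) with $\Gamma=I$ gives $\|T_j\|_*\le\sigma^jM^{(j+1)/q}=\Lambda^{j+1}/\sigma$. Take $X=\sigma^{-1}W_{j+1}^{1/2}T_j$ and $Y=\sigma^{-1}W_{j+1}^{1/2}(\wh T_j-T_j)$. At the start of the stage, therefore,
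\[
\E\mathcal D\le\sigma^{-2}\big(\sqrt2\Lambda^d+C\nu_{j+1}\big)\le km^{1/d}.
\]

\emph{Counting atoms.} By the matrix determinant lemma, using an atom $b$ lowers $\mathcal D$ by
\[
\log\big(1+b^*(I+K)^{-1}b\big)-\log\big(1+b^*(I+K+S_j)^{-1}b\big)\ge\tfrac12b^*\Gamma b .
\]
Each use lowers $\mathcal D$ by at least $\omega/2$. By~\eqref{eq:par2}, the expected number of uses is at most $2km^{2/d}$.

An atom that is appended to the list satisfies $\E(b^*\Gamma b)^{r/2}\ge\kappa/2$. Since $0\le b^*\Gamma b\le1$,
\[
\E\big[b^*\Gamma b\cdot\mathbf 1_{b^*\Gamma b\ge\omega}\big]\ge\E(b^*\Gamma b)^{r/2}-\omega^{r/2}\ge\kappa/4 .
\]
So each appended atom lowers the final value of $\E\mathcal D$ by at least $\kappa/8$. The list therefore has at most $8km^{1/d}/\kappa\le8m^{1+2/d}$ atoms.

\emph{What remains uncovered.} Let $K$ and $\Gamma$ take their values at the end of the complete list, and put $W=(I+K)^{-1}$. By Lemma~\ref{lem:prod},
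\[
\|\E\Gamma^{\otimes r}\|\le2L\kappa=(\Lambda L)^{-q}.
\]
The resolvent identity, applied twice, gives
\[
\Gamma=W-W_j=W_jS_jW_j+W_jS_jWS_jW_j\succeq W_jS_jW_j .
\]
Hence $Q\doteq W_j\wh T_j$ satisfies $QQ^*\preceq\sigma^2\Gamma$. Lemma~\ref{lem:mom}(c), the bound $\Psi[u^q]\le1$ and Jensen's inequality yield
\[
\E\ip Q{T_j}\le\sigma^{j+1}\big(M\|\E\Gamma^{\otimes r}\|\big)^{1/(2r)}
=\big(\Lambda^q\|\E\Gamma^{\otimes r}\|\big)^{1/(2r)}\le L^{-(j+1)}\le L^{-2}.
\]
Since $W_j\preceq W_{j+1}$,
\[
\|\wh T_j\|_{W_j}^2=\ip Q{T_j}+\ip{W_j\wh T_j}{\wh T_j-T_j}\le\ip Q{T_j}+\tfrac12\|\wh T_j\|_{W_j}^2+\tfrac12\|\wh T_j-T_j\|_{W_{j+1}}^2 .
\]
With~\eqref{eq:stagenoise}, this gives $\E\|\wh T_j\|_{W_j}^2\le2L^{-2}+C\nu_{j+1}$. Finally,
\[
\nu_j\le\nu_{j+1}+2\E\|\wh T_j\|_{W_j}^2+2\E\|\wh T_j-T_j\|_{W_{j+1}}^2\le C'/L^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
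By~\eqref{eq:base} and induction, the conclusions of Lemma~\ref{lem:stage} hold at all stages with probability at least $1-dm^{-3}$. This bounds the number of atoms and the running time. We build the message in three parts.

\emph{A coarse location.} The vector $w$ lies in the set
\[
\mathcal W=\{\Psi[u^{q-1}]:\|u\|\le1,\ \Psi[u^q]\le1\}.
\]
By Lemma~\ref{lem:mom}(a), this set has Gaussian width at most $\E\Psi[g^q]^{1/q}\le\sqrt q\,M^{1/q}=\sqrt q\,\Lambda/\sigma$. By (A3), for some $\rho$ with $1\le\rho\le C\Lambda$, it has a $\rho$-net of log-cardinality at most $\sigma^{-2}$. Let $w_0$ be the net point nearest to $w$.

\emph{The noisy residuals.} The vectors $Y_0,\dots,Y_{d-1}$ determine the scan. Write $K_1=FF^*+S$, where the columns of $F$ are the used atoms and $S=\sum_jS_j$. Put
\[
V=(I+FF^*)^{-1},\qquad G=V^{1/2}SV^{1/2},\qquad\zeta=V^{1/2}(w-w_0).
\]
Then $W_1=V^{1/2}(I+G)^{-1}V^{1/2}$ and $\|\zeta\|\le\rho$. Moreover,
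\begin{equation}\label{eq:wsplit}
w=w_0+Fz_F+V^{1/2}\zeta,\qquad z_F\doteq F^*V(w-w_0).
\end{equation}
Since $\|F^*V\|\le1$, we have $\|z_F\|\le\rho$. On average $F$ has at most $2dkm^{2/d}$ columns, so
\[
\E\|z_F\|_1\le\rho\sqrt{2dk}\,m^{1/d}\le\sqrt k\,m^{2/d}.
\]
Let $z_2$ be the corresponding coefficient vector on $B'$.

\emph{A few exceptional directions.} Let $P$ be the orthogonal projector onto the span of the eigenvectors of $G$ with eigenvalue greater than one. Then $I-P\preceq2(I+G)^{-1}$. Since $W_1\preceq W_j$,
\[
\operatorname{rank}P\le2\tr[G(I+G)^{-1}]=2\tr(SW_1)\le2\sigma^{-2}\sum_j\|\wh T_j\|_{W_j}^2 .
\]
Thus $\E\operatorname{rank}P\le C\sigma^{-2}L^{-2}$. In the range of $P$, the ball of radius $\rho$ has a $(1/L)$-net with at most $(3\rho L)^{\operatorname{rank}P}$ points. Fix such a net as a function of $P$, and let $\zeta_0$ be its point nearest to $P\zeta$.

\emph{The message.} Take $Z=(w_0,Y_0,\dots,Y_{d-1},\zeta_0)$. The $Y_j$ are independent given $y$. The chain rule and (A4) give
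\[
I(y;Z)\le\sigma^{-2}+\frac d{2\sigma^2}+C\sigma^{-2}L^{-2}\log(3\rho L)\le\frac{Ck}{L^2}\le\frac kL .
\]

\emph{Decoding.} The vector $\wh\zeta=\zeta_0+(I-P)V^{1/2}(\wh T_0-w_0)$ is a function of $Z$. It satisfies
\[
\|\zeta-\wh\zeta\|^2\le L^{-2}+\|(I-P)V^{1/2}(\wh T_0-w)\|^2\le L^{-2}+2\|\wh T_0-T_0\|_{W_1}^2 .
\]
The matrix $W_1$ does not involve $g_0$. By Lemma~\ref{lem:noise}, the right side has expectation at most $L^{-2}+C\nu_1\le C/L^2$. Put $c(Z)=w_0+V^{1/2}\wh\zeta$. By~\eqref{eq:wsplit}, $w-c(Z)-B'z_2=V^{1/2}(\zeta-\wh\zeta)$. Since $\|V\|\le1$, the proof is complete.
\end{proof}

\appendix
\section{Technical Tools Used in Proofs}\label{app}

\begin{itemize}
\item[(A1)] \emph{Sampling.} Let $f(a,X)\in[0,1]$ be $C$-Lipschitz in $a$ on the unit ball of $\R^n$, where $n\le m$. For every inverse-polynomial tolerance, polynomially many samples make $\sup_a|(\hE-\E)f(a,X)|$ smaller than that tolerance with probability at least $1-e^{-m}$. The same holds for the Frobenius error in the mean of an array with polynomially many entries in $[-1,1]$. Both statements follow from Hoeffding's inequality and a union bound, over a net or over the entries.

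\item[(A2)] \emph{Hermite orthogonality.} For $g\sim\mathcal N(0,I)$ and symmetric tensors $F,F'$ of orders $l,l'$, the expectation $\E[\ip F{\mathrm H_l(g)}\ip{F'}{\mathrm H_{l'}(g)}]$ equals $l!\ip F{F'}$ if $l=l'$, and $0$ otherwise.

\item[(A3)] \emph{Sudakov's minoration}~\cite[Section 7.4]{Ver18}. A bounded set $\mathcal W\subset\R^n$ has a $\rho$-net of log-cardinality at most $c_0\rho^{-2}(\E\sup_{w\in\mathcal W}\ip gw)^2$, where $c_0$ is an absolute constant.

\item[(A4)] \emph{Information inequalities}~\cite{CT06}. If $u$ is a function of $y$ and $g$ is an independent standard Gaussian vector, then $I(y;u+\sigma g)\le\E\|u\|^2/(2\sigma^2)$. If $Z'$ has the law of $Z$ and is independent of $X$, the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
\E f(X,Z)\le I(X;Z)+\log\E e^{f(X,Z')}.
\end{equation}

\item[(A5)] \emph{Frank--Wolfe}~\cite[Theorem 1]{Jag13}. Let $B$ have unit columns. Started from $0$, $s$ steps of the Frank--Wolfe method for minimizing $\|y-Bz\|^2$ over $\|z\|_1\le\rho$ return an $s$-sparse vector whose value is within $16\rho^2/(s+2)$ of the minimum.
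\end{itemize}

{\small
\begin{thebibliography}{AGMM15}
\bibitem[AGMM15]{AGMM15} S. Arora, R. Ge, T. Ma, and A. Moitra. Simple, efficient, and neural algorithms for sparse coding. In \emph{COLT}, 2015.
\bibitem[APS11]{APS11} Y. Abbasi-Yadkori, D. P\'al, and C. Szepesv\'ari. Improved algorithms for linear stochastic bandits. In \emph{NIPS}, 2011.
\bibitem[AV18]{AV18} P. Awasthi and A. Vijayaraghavan. Towards learning sparsely used dictionaries with arbitrary supports. In \emph{FOCS}, 2018.
\bibitem[BBH+12]{BBH12} B. Barak, F. Brand\~ao, A. Harrow, J. Kelner, D. Steurer, and Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. In \emph{STOC}, 2012.
\bibitem[BKS15]{BKS15} B. Barak, J. Kelner, and D. Steurer. Dictionary learning and tensor decomposition via the sum-of-squares method. In \emph{STOC}, 2015.
\bibitem[BT19]{BT19} A. Bhaskara and W. M. Tai. Approximate guarantees for dictionary learning. In \emph{COLT}, 2019.
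\bibitem[CD16]{CD16} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Advances in Mathematics}, 299, 2016.
\bibitem[CT06]{CT06} T. Cover and J. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem[DHPT25]{DHPT25} I. Diakonikolas, S. Hopkins, A. Pensia, and S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. In \emph{STOC}, 2025.
\bibitem[DVDD98]{DVDD98} D. Donoho, M. Vetterli, R. DeVore, and I. Daubechies. Data compression and harmonic analysis. \emph{IEEE Transactions on Information Theory}, 44, 1998.
\bibitem[Eld18]{Eld18} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geometric and Functional Analysis}, 28, 2018.
\bibitem[FKNP21]{FKNP21} K. Frankston, J. Kahn, B. Narayanan, and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Annals of Mathematics}, 194, 2021.
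\bibitem[HL18]{HL18} S. Hopkins and J. Li. Mixture models, robustness, and sum of squares proofs. In \emph{STOC}, 2018.
\bibitem[HM16]{HM16} E. Hazan and T. Ma. A non-generative framework and convex relaxations for unsupervised learning. In \emph{NIPS}, 2016.
\bibitem[HT26]{HT26} S. Hopkins and S. Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303, 2026.
\bibitem[Jag13]{Jag13} M. Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. In \emph{ICML}, 2013.
\bibitem[KKK19]{KKK19} S. Karmalkar, A. Klivans, and P. Kothari. List-decodable linear regression. In \emph{NeurIPS}, 2019.
\bibitem[MSS16]{MSS16} T. Ma, J. Shi, and D. Steurer. Polynomial-time tensor decompositions with sum-of-squares. In \emph{FOCS}, 2016.
\bibitem[NW22]{NW22} A. Novikov and S. White. Dictionary learning for the almost-linear sparsity regime. arXiv:2210.10855, 2022.
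\bibitem[OF97]{OF97} B. Olshausen and D. Field. Sparse coding with an overcomplete basis set: a strategy employed by V1? \emph{Vision Research}, 37, 1997.
\bibitem[SQW15]{SQW15} J. Sun, Q. Qu, and J. Wright. Complete dictionary recovery over the sphere. arXiv:1504.06785, 2015.
\bibitem[SWW12]{SWW12} D. Spielman, H. Wang, and J. Wright. Exact recovery of sparsely-used dictionaries. In \emph{COLT}, 2012.
\bibitem[Til15]{Til15} A. Tillmann. On the computational intractability of exact and approximate dictionary learning. \emph{IEEE Signal Processing Letters}, 22, 2015.
\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}}

\end{document}
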